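\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{The coupled Painlev\'e V system for the Bessel point process:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charlier and Doeraene expressed the joint generating function of $k$ occupancy numbers of the Bessel point process through a solution of $k$ coupled Painlev\'e V equations. We give a short proof of their theorem, based on a single linear integral equation. Its solution satisfies three elementary identities, and the Painlev\'e system appears when they are evaluated at the hard edge. No Riemann-Hilbert problem, large $n$ limit or first integral is needed. We also find the exact order of the error in the boundary condition. It improves the original estimate for $\alpha>0$ and corrects it for $-1<\alpha<0$.
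\end{abstract}

\section{Introduction}

The smallest eigenvalues of a large matrix from the Laguerre Unitary Ensemble are described by the Bessel point process \cite{Forrester}. This is the determinantal process on $(0,\infty)$ with kernel
\begin{equation}
K^{\mathrm{Be}}(u,v)=\frac{J_\alpha(\sqrt u)\sqrt v\,J_\alpha'(\sqrt v)-\sqrt u\,J_\alpha'(\sqrt u)J_\alpha(\sqrt v)}{2(u-v)},\qquad \alpha>-1,
\end{equation}
where $J_\alpha$ is the Bessel function of the first kind. Write $n_B$ for the number of particles in a set $B$. For $0=x_0<x_1<\dots<x_k$, the joint law of the numbers $n_{(x_{j-1},x_j)}$ is encoded in
\begin{equation}\label{def of F}
F(\vec x,\vec s)=\mathbb E\Bigg(\prod_{j=1}^k s_j^{\,n_{(x_{j-1},x_j)}}\Bigg)
=\det\Bigg(1-\chi_{(0,x_k)}\,\K^{\mathrm{Be}}\sum_{j=1}^k(1-s_j)\chi_{(x_{j-1},x_j)}\Bigg).
\end{equation}
Here $\K^{\mathrm{Be}}$ is the operator on $L^2(0,\infty)$ with kernel $K^{\mathrm{Be}}$, $\chi_B$ is the indicator function of $B$, and the second equality is \cite[Theorem 2]{Soshnikov}. Our aim is to give a simple proof of the Painlev\'e representation of $F$ found by Charlier and Doeraene \cite[Theorem 1.1]{CD}.

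\subsection*{Tracy-Widom formula for $k=1$}

Tracy and Widom \cite{TW} expressed $F(x_1,s_1)$ in terms of a Painlev\'e V transcendent. They derive differential equations for two functions and two scalar products built from the resolvent, and then remove the extra unknowns with two first integrals. Belitsky and Korchemsky \cite{BK1,BK2} adapted this method to Bessel kernels with a smooth cut-off. They obtain a linear second order equation whose potential is given by logarithmic derivatives of the determinant. Bothner \cite{Bothner} showed that the integral formula of Tracy and Widom extends to general multiplicative Hankel composition operators.

\subsection*{Tracy-Widom type formula for general $k$}

We know of three derivations for general $k$. The original one \cite{CD} relates $F$ to a model Riemann-Hilbert (RH) problem, extracts the equations from a Lax pair, and finds the boundary conditions by steepest descent. Ruzza \cite{Ruzza} treats more general weights, again through an RH problem and a Lax pair. Lyu, Chen and Xu \cite{LCX} recover the equations as a hard edge limit of identities for orthogonal polynomials, and refer to \cite{CD} for the boundary conditions. We prove the result in the following form.

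\begin{theorem}\label{main thm}
Let $\alpha>-1$, $0=r_0<r_1<\dots<r_k$ and $\vec s\in[0,1]^k$, and put $s_{k+1}=1$. There are analytic functions $q_1,\dots,q_k$ on $(0,\infty)$, with real squares, such that
\begin{equation}\label{TW formula}
F(\vec r x,\vec s)=\prod_{j=1}^k\exp\left(-\frac{r_j}{4}\int_0^x\log\Big(\frac x\xi\Big)q_j^2(\xi)\,d\xi\right),\qquad x>0.
\end{equation}
For $j=1,\dots,k$ and $\xi>0$, with $'=d/d\xi$, they solve
\begin{multline}\label{system}
\xi q_j\Big(1-\sum_{\ell=1}^kq_\ell^2\Big)\sum_{\ell=1}^k(\xi q_\ell q_\ell')'
+\xi\Big(1-\sum_{\ell=1}^kq_\ell^2\Big)^2\Big((\xi q_j')'+\frac{r_jq_j}{4}\Big)\\
+\xi^2q_j\Big(\sum_{\ell=1}^kq_\ell q_\ell'\Big)^2=\frac{\alpha^2q_j}{4},
\end{multline}
and their behaviour at the origin is
\begin{equation}\label{boundary}
q_j(\xi)=\sqrt{s_{j+1}-s_j}\,J_\alpha(\sqrt{r_j\xi})\big(1+\bigO(\xi^{1+\alpha})\big),\qquad \xi\to0.
\end{equation}
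\end{theorem}

\begin{remark}
The statement differs from \cite[Theorem 1.1]{CD} in two ways. First, we do not assume $s_j\neq s_{j+1}$. Second, the error in \eqref{boundary} is given there as $\bigO(\xi)$. For $\alpha\ge0$, our estimate implies that one. For $-1<\alpha<0$, the estimate $\bigO(\xi)$ is false, whichever functions $q_j$ one uses in \eqref{TW formula}, and the exponent $1+\alpha$ is the correct one. This is shown in Proposition \ref{prop: sharp}.
\end{remark}

\begin{remark}
The definition of $q_j$ through the resolvent goes back to \cite{TW}. The three identities of Proposition \ref{prop: identities} have counterparts in \cite[Section II.A]{TW}, and the second is a form of the resolvent formula of Its, Izergin, Korepin and Slavnov \cite{IIKS}. Versions of \eqref{Dm} appear in \cite{TW,BK1,Bothner}. What shortens the proof is the way in which the equations are closed. We move the singular factor $u^\alpha$ from the kernel into the measure, so that the hard edge $u=0$ becomes an ordinary point. The value $y$ of the solution at this point satisfies the two linear equations \eqref{second order} and \eqref{first order}, and eliminating $y$ gives \eqref{system}. Equation \eqref{first order} does the work of the first integrals in \cite{TW}, and of the local analysis of the Lax matrix at the origin in \cite{CD}.
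\end{remark}

\subsection*{Outline}

Section \ref{sec: operator} introduces the integral equation and proves the three identities. Theorem \ref{main thm} is deduced from them in Section \ref{sec: proof}. Section \ref{sec: small x}, which is not needed for the theorem, shows that \eqref{boundary} is sharp. Besides \eqref{def of F} and basic Fredholm theory, we use only the power series and differential equation of $J_\alpha$ and the unitarity of the Hankel transform.

\section{The rescaled Bessel operator}\label{sec: operator}

Put $c_j=s_{j+1}-s_j$ and $I=[0,r_k]$, and define a finite measure on $I$ by
\begin{equation}
d\mu(u)=\sigma(u)u^\alpha\,du,\qquad \sigma=\sum_{j=1}^kc_j\chi_{(0,r_j)}.
\end{equation}
On $(r_{j-1},r_j)$ we have $\sigma=1-s_j\in[0,1]$. We write
\[
\langle f,g\rangle=\int_I fg\,d\mu,\qquad D=x\partial_x,\qquad \theta=\theta_u=u\partial_u .
\]
Since $u^\alpha(\theta+\alpha+1)h=\partial_u(u^{\alpha+1}h)$ and $\alpha>-1$, every $h\in C^1(I)$ satisfies
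\begin{equation}\label{parts}
\int_I(\theta+\alpha+1)h\,d\mu=\sum_{j=1}^kc_jr_j^{\alpha+1}h(r_j).
\end{equation}

The function $E(z)=z^{-\alpha/2}J_\alpha(\sqrt z)$ is entire, with $E(0)=2^{-\alpha}/\Gamma(\alpha+1)>0$. For $x>0$ and $u,v\in I$, let
\begin{align}
&\varphi(u;x)=u^{-\alpha/2}J_\alpha(\sqrt{xu})=x^{\alpha/2}E(xu),\label{def of phi}\\
&K(u,v;x)=\frac14\int_0^x\varphi(u;t)\varphi(v;t)\,dt=\frac{x^{\alpha+1}}4\int_0^1t^\alpha E(txu)E(txv)\,dt.\label{def of K}
\end{align}
Both are analytic in all variables, including at $u=0$ and $v=0$. We usually omit $x$ from the notation. They satisfy
\begin{align}
&DK(u,v)=\tfrac x4\,\varphi(u)\varphi(v),\label{K1}\\
&(u-v)K(u,v)=\varphi(u)D\varphi(v)-D\varphi(u)\varphi(v),\label{K2}\\
&D\varphi=(\theta+\tfrac\alpha2)\varphi,\qquad DK=(\theta_u+\theta_v+\alpha+1)K.\label{K3}
\end{align}
Indeed, \eqref{K1} and \eqref{K3} are immediate from the definitions. Bessel's equation reads $D^2\varphi=\frac14(\alpha^2-xu)\varphi$, so $D$ maps both sides of \eqref{K2} to $\frac x4(u-v)\varphi(u)\varphi(v)$. Both sides are $\bigO(x^{\alpha+1})$ as $x\to0$, hence they are equal.

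Let $\K$ be the operator $\K f(u)=\int_IK(u,v)f(v)\,d\mu(v)$. It acts on $C(I)$ and on $L^2(\mu)$, and it is symmetric with respect to $\langle\cdot,\cdot\rangle$. The next lemma is standard; compare \cite[Section 2.1]{Ruzza}.

\begin{lemma}\label{lemma: invertible}
For every $x>0$, the operator $1-\K$ is invertible on $C(I)$, we have $F(\vec rx,\vec s)>0$, and
\begin{equation}\label{Jacobi}
D\log F(\vec rx,\vec s)=-\tfrac x4\langle\varphi,(1-\K)^{-1}\varphi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K2}, $K(u,v)=x(uv)^{-\alpha/2}K^{\mathrm{Be}}(xu,xv)$. Rescaling the variables in the Fredholm series of \eqref{def of F} therefore gives $F(\vec rx,\vec s)=\det(1-\K)$. By \eqref{def of K}, $\K$ is an integral of nonnegative rank one operators on $L^2(\mu)$. In particular it is nonnegative, trace class, and continuously differentiable in $x$ in trace norm.

The Hankel transform $Hg(t)=\frac12\int_0^\infty J_\alpha(\sqrt{tu})g(u)\,du$ is unitary on $L^2(0,\infty)$ \cite[Chapter 9]{Akhiezer}. Let $f\ne0$ be a real element of $L^2(\mu)$, and let $g=u^{\alpha/2}\sigma f$, extended by zero outside $I$. Then $Hg(t)=\frac12\langle\varphi(\cdot\,;t),f\rangle$ is analytic for $t>0$ and not identically zero, so it cannot vanish on all of $(x,\infty)$. As $0\le\sigma\le1$, we get
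\[
\langle f,\K f\rangle=\int_0^xHg(t)^2\,dt<\int_0^\infty g(u)^2\,du\le\langle f,f\rangle .
\]
Thus the eigenvalues of $\K$ lie in $[0,1)$, and $F>0$. If $f\in C(I)$ and $f=\K f$, then $f=0$ in $L^2(\mu)$, whence $f=\K f=0$ everywhere on $I$. Since $\K$ is compact on $C(I)$, the operator $1-\K$ is invertible there. Finally, \eqref{Jacobi} follows from \eqref{K1} and Jacobi's formula $D\log\det(1-\K)=-\operatorname{Tr}((1-\K)^{-1}D\K)$.
\end{proof}

\subsection*{Resolvent identities}

For $v\in I$, we define $Q,R_v\in C(I)$ by
\begin{equation}\label{def of Q}
(1-\K)Q=\varphi,\qquad (1-\K)R_v=K(\cdot,v).
\end{equation}
These functions are real. They are analytic in $x>0$, because $\K$ is and hence so is $(1-\K)^{-1}$. The equations \eqref{def of Q} then show that they are smooth in $(u,x)\in I\times(0,\infty)$. As $x\to0$, the norm of $\K$ on $C(I)$ is $\bigO(x^{\alpha+1})$, and $\varphi\sim E(0)x^{\alpha/2}$ uniformly on $I$. The Neumann series gives
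\begin{equation}\label{Neumann}
Q(u)=\varphi(u)\big(1+\bigO(x^{\alpha+1})\big),\qquad x\to0,\quad\text{uniformly for }u\in I.
\end{equation}
We also note that, for $g\in C(I)$ and $v\in I$,
\begin{equation}\label{reproduce}
f=(1-\K)g\quad\Longrightarrow\quad f(v)+\langle f,R_v\rangle=g(v),
\end{equation}
because by symmetry $\langle f,R_v\rangle=\langle g,(1-\K)R_v\rangle=\K g(v)$.

\begin{proposition}\label{prop: identities}
For $u,v\in I$ and $x>0$,
\begin{align}
&DR_v(u)=\tfrac x4\,Q(u)Q(v),\label{R1}\\
&(u-v)R_v(u)=Q(u)DQ(v)-DQ(u)Q(v),\label{R2}\\
&DQ(u)=(\theta+\tfrac\alpha2)Q(u)+\sum_{j=1}^kc_jr_j^{\alpha+1}Q(r_j)R_{r_j}(u).\label{R3}
\end{align}
\end{proposition}

\begin{proof}
In each case it suffices to check the identity after applying $1-\K$ in the variable $u$.

For \eqref{R1}, apply $D$ to the second equation in \eqref{def of Q}. By \eqref{K1} and \eqref{reproduce},
\[
(1-\K)DR_v=\tfrac x4\big(\varphi(v)+\langle\varphi,R_v\rangle\big)\varphi=\tfrac x4\,Q(v)\varphi .
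\]

For \eqref{R2}, let $\psi=(1-\K)DQ$. Applying $D$ to the first equation in \eqref{def of Q} shows that $\psi=D\varphi+\frac x4\langle\varphi,Q\rangle\varphi$. Hence \eqref{K2} remains true with $\psi$ in place of $D\varphi$. For $f(u)=(u-v)R_v(u)$, we write $t-v=(u-v)-(u-t)$ under the integral sign and obtain
\begin{align*}
(1-\K)f(u)&=(u-v)K(u,v)+\int_I(u-t)K(u,t)R_v(t)\,d\mu(t)\\
&=\varphi(u)\big(\psi(v)+\langle\psi,R_v\rangle\big)-\psi(u)\big(\varphi(v)+\langle\varphi,R_v\rangle\big)\\
&=\varphi(u)DQ(v)-\psi(u)Q(v),
\end{align*}
where the last step is \eqref{reproduce}.

For \eqref{R3}, let $T=D-\theta-\frac\alpha2$. By \eqref{K3}, $T\varphi=0$, and $T$ acting in the variable $u$ maps $K$ to $(\theta_v+\frac\alpha2+1)K$. Applying $T$ to $Q=\varphi+\K Q$ gives
\begin{align*}
TQ(u)&=\int_I\Big(Q(v)\,(\theta_v+\tfrac\alpha2+1)K(u,v)+K(u,v)DQ(v)\Big)d\mu(v)\\
&=\int_I(\theta_v+\alpha+1)\big[K(u,v)Q(v)\big]\,d\mu(v)+\K TQ(u).
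\end{align*}
By \eqref{parts}, this says that $(1-\K)TQ=\sum_jc_jr_j^{\alpha+1}Q(r_j)K(\cdot,r_j)$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec: proof}

We take
\begin{equation}\label{def of q}
q_j(x)=\sqrt{c_j}\,r_j^{\alpha/2}\,Q(r_j;x),\qquad j=1,\dots,k,
\end{equation}
with the same choice of square root as in \eqref{boundary}. These functions are analytic and have real squares. The boundary condition \eqref{boundary} is \eqref{Neumann} at $u=r_j$.

\subsection*{The formula for $F$}

Let $m=\frac x4\langle\varphi,Q\rangle$, so that $D\log F(\vec rx,\vec s)=-m$ by \eqref{Jacobi}. We compute $Dm$ using \eqref{K3} and \eqref{R3}, and then apply \eqref{parts} and \eqref{reproduce}:
\begin{align}
Dm&=\frac x4\int_I(\theta+\alpha+1)(\varphi Q)\,d\mu+\frac x4\sum_{j=1}^kc_jr_j^{\alpha+1}Q(r_j)\langle\varphi,R_{r_j}\rangle\notag\\
&=\frac x4\sum_{j=1}^kc_jr_j^{\alpha+1}Q(r_j)\big(\varphi(r_j)+\langle\varphi,R_{r_j}\rangle\big)=\frac x4\sum_{j=1}^kr_jq_j^2.\label{Dm}
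\end{align}
As $x\to0$, we have $q_j^2=\bigO(x^\alpha)$ and $m=\bigO(x^{\alpha+1})$ by \eqref{Neumann}, and $F\to1$ because $\operatorname{Tr}\K\to0$. Integrating twice from $0$ gives
\[
\log F(\vec rx,\vec s)=-\int_0^x\frac{dt}{t}\int_0^t\sum_{j=1}^k\frac{r_j}4q_j^2(\xi)\,d\xi ,
\]
which is \eqref{TW formula} by Fubini's theorem.

\subsection*{The coupled Painlev\'e V equations}

Set
\[
y(x)=Q(0;x),\qquad w=1-\sum_{\ell=1}^kq_\ell^2,\qquad p=\sum_{\ell=1}^kq_\ell Dq_\ell=-\tfrac12Dw .
\]
At $u=0$ and $v=r_j$, the identity \eqref{R2} reads
\begin{equation}\label{edge}
r_jR_{r_j}(0)=Q(r_j)Dy-y\,DQ(r_j).
\end{equation}
We use this in two ways. First, we apply $D$ to it and evaluate the left-hand side by \eqref{R1}. After multiplication by $\sqrt{c_j}\,r_j^{\alpha/2}$, the result is
\begin{equation}\label{second order}
y\Big(D^2q_j+\frac{xr_j}4q_j\Big)=q_jD^2y .
\end{equation}
Second, we insert \eqref{edge} into \eqref{R3} at $u=0$, where $\theta Q$ vanishes. This gives $Dy=\frac\alpha2y+(1-w)Dy-py$, that is,
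\begin{equation}\label{first order}
w\,Dy=\Big(\frac\alpha2-p\Big)y .
\end{equation}

It remains to eliminate $y$. Applying $D$ to \eqref{first order} gives $wD^2y=(\frac\alpha2+p)Dy-yDp$. We multiply by $w$ and use \eqref{first order} once more:
\[
w^2D^2y=\Big(\frac{\alpha^2}4-p^2-wDp\Big)y .
\]
Substituting this in \eqref{second order}, multiplied by $w^2$, we find
\[
y\left[q_j\,wDp+w^2\Big(D^2q_j+\frac{xr_j}4q_j\Big)+q_jp^2-\frac{\alpha^2q_j}4\right]=0 .
\]
By \eqref{Neumann}, $y\neq0$ for small $x$. The bracket is analytic on $(0,\infty)$, so it vanishes identically. Since $D=x\partial_x$, this is \eqref{system} with $\xi=x$, and Theorem \ref{main thm} is proved. \qed

\section{Small $x$ asymptotics}\label{sec: small x}

One more term of the Neumann series determines the size of the error in \eqref{boundary}. For $k=1$, this term can also be read off from the expansion in \cite[Section I.C]{TW}.

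\begin{proposition}\label{prop: sharp}
Suppose that not all of $s_1,\dots,s_k$ are equal to $1$. As $x\to0$, the functions \eqref{def of q} satisfy
\begin{equation}\label{sharp}
q_j(x)=\sqrt{c_j}\,J_\alpha(\sqrt{r_jx})\big(1+\kappa x^{1+\alpha}+o(x^{1+\alpha})\big),\qquad
\kappa=\frac{\sum_{\ell=1}^kc_\ell r_\ell^{\alpha+1}}{4^{\alpha+1}\Gamma(\alpha+2)^2}>0 .
\end{equation}
If $-1<\alpha<0$, no continuous functions on $(0,\infty)$ satisfy both \eqref{TW formula} and the version of \eqref{boundary} with error $\bigO(\xi)$.
\end{proposition}

\begin{proof}
By \eqref{parts} with $h=1$, we have $\sum_\ell c_\ell r_\ell^{\alpha+1}=(\alpha+1)\mu(I)$, which is positive. By \eqref{def of K},
\[
K(u,v)=\frac{E(0)^2}{4(\alpha+1)}\,x^{\alpha+1}\big(1+\bigO(x)\big)
\]
uniformly on $I^2$. Hence $\K\varphi=\kappa x^{\alpha+1}\varphi\,(1+\bigO(x))$, and \eqref{sharp} follows from $Q=\varphi+\K\varphi+\K^2Q$.

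Now let $-1<\alpha<0$, and suppose that $\tilde q_1,\dots,\tilde q_k$ have both properties. Applying $D^2$ to the logarithm of \eqref{TW formula} shows that $\sum_jr_j\tilde q_j^2=\sum_jr_jq_j^2$. Let $S(x)=\sum_jc_jr_jJ_\alpha(\sqrt{r_jx})^2$. Each term of $S$ is $\bigO(x^\alpha)$, and $S(x)\sim Cx^\alpha$ with $C=E(0)^2(\alpha+1)\mu(I)>0$. The assumption on the $\tilde q_j$ and the expansion \eqref{sharp} give, respectively,
\[
\sum_{j=1}^kr_j\tilde q_j^2-S=\bigO(x^{\alpha+1}),\qquad \sum_{j=1}^kr_jq_j^2-S\sim2\kappa Cx^{2\alpha+1}.
\]
These are incompatible, because $2\alpha+1<\alpha+1$.
\end{proof}

\begin{remark}
The discrepancy with \cite{CD} comes from the matching condition for the local parametrix in Section 5.3 of that paper. The Cauchy integral $f(z;x)$ used there is estimated by $\bigO(x)$ on the boundary of a fixed disk, whereas its order is $x^{1+\alpha}$.
\end{remark}

\end{document}
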